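# Partial data uniqueness for the convection–diffusion equation from one energy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahoo and Vashisth proved that the flux on roughly half of the boundary determines the coefficients of a convection–diffusion equation up to gauge. We give a short proof that needs no boundary Carleman estimate. We cut off the Dirichlet data of the usual exponential solutions and control the error by one weighted energy identity. The proof needs neither smallness of the convection term nor simple connectivity of the domain. It also allows the inputs to be restricted to roughly the other half of the boundary.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded open set with $C^2$ boundary and outer unit normal $\nu$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. The symbols $\nabla$ and $\Delta$ act in $x$. For $A\in W^{1,\infty}(Q;\mathbb R^n)$ and $q\in L^\infty(Q;\mathbb C)$, let
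$$L_{A,q}=\partial_t-(\nabla+A)^2+q .$$
The Dirichlet-to-Neumann map is
$$\Lambda_{A,q}f=\big(\partial_\nu u+2(A\cdot\nu)u\big)\big|_\Sigma,\qquad\text{where } L_{A,q}u=0,\quad u|_{t=0}=0,\quad u|_\Sigma=f .$$
Its weak definition is recalled in Section 2.

For a unit vector $\omega$, set
$$\Gamma(\omega)=\{x\in\partial\Omega:\ \nu(x)\cdot\omega\ge0\}.$$
Fix a unit vector $\omega_0$. Let $F'$ and $G'$ be any open neighbourhoods in $\partial\Omega$ of $\Gamma(\omega_0)$ and $\Gamma(-\omega_0)$, respectively. Put $F=(0,T)\times F'$ and $G=(0,T)\times G'$. We write $W_0^{2,\infty}(\Omega)$ for the functions whose extension by zero lies in $W^{2,\infty}(\mathbb R^n)$.

**Theorem 1.** *Let $A_1,A_2\in W^{1,\infty}(Q;\mathbb R^n)$ agree on $\Sigma$, and let $q_1,q_2\in L^\infty(Q)$. Suppose that*
$$\Lambda_{A_1,q_1}f=\Lambda_{A_2,q_2}f\quad\text{on }G$$
*whenever $f$ is the trace of a smooth function and has compact support in $F$. Then there is $\Phi\in W^{1,\infty}(Q)$, with $\Phi(t,\cdot)\in W_0^{2,\infty}(\Omega)$ for every $t$, such that*
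$$A_1-A_2=\nabla\Phi,\qquad q_1-q_2=\partial_t\Phi .$$
*In particular:*

*(a) If $A_1$ and $A_2$ are independent of $t$, then so is $\Phi$, and $q_1=q_2$.*

*(b) If $\nabla\cdot A_1=\nabla\cdot A_2$, then $A_1=A_2$ and $q_1=q_2$.*

Parts (a) and (b) contain the main theorem of Sahoo and Vashisth and its corollary [SV, Theorem 2.1 and Corollary 2.2]. They assume in addition that $\Omega$ is simply connected, that $\|A_j\|_\infty\le 1/(9R)$ where $\overline Q\subset B(0,R)$, and that the fluxes on $G$ agree for all Dirichlet data.

### Previous results and proofs

For $A=0$, Choulli and Kian [ChK] proved uniqueness and stability with both inputs and measurements restricted, using Carleman estimates. Caro and Kian [CaK] treated bounded time-dependent convection terms with full boundary data.

The proof in [SV] starts from a Carleman estimate with boundary terms. This is shifted to a negative Sobolev space by pseudodifferential calculus, and exponential solutions are obtained from the Hahn–Banach theorem. The boundary estimate is then used to bound the unmeasured flux, and finally a ray transform is inverted. Senapati and Vashisth [SeV] follow the same scheme with the convexified weight of [CaK]. They remove the smallness condition and prove stability, for smoother coefficients with $\nabla\cdot A_1=\nabla\cdot A_2$. Further partial data results, also based on Carleman estimates, appear in [P, MPV, LP].

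The simplest earlier construction of exponential solutions that I know is Feizmohammadi's [F], in a full data problem. It estimates the remainder by a weighted energy argument. Buisson [Bu] extended it to convection–diffusion equations. He recovers $(A,q)$ up to gauge from the flux near the part of the boundary illuminated from an exterior point, assuming that $A$ is $C^2$ in $x$ and $\mathbb R^n\setminus\Omega$ is connected. His proof also needs new Carleman estimates, an approximation of the coefficients, and a partial data theorem for the X-ray transform. His measurement sets can be much smaller than $G$, and I do not reprove his theorem.

### What is new

The proof below never estimates the unmeasured flux. We prescribe the adjoint solution to be zero on $\Sigma\setminus G$, so this flux does not enter Green's identity. The remainder then has boundary values of size one. Lemma 3 shows that it still tends to zero in $L^2(Q)$, by testing its equation once against a weight that vanishes wherever those boundary values are nonzero.

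This lemma replaces both Carleman estimates, the pseudodifferential calculus, the duality argument and the $H^2$ regularity theory used in [SV]. It applies directly to Lipschitz coefficients. Beyond calculus in Sobolev spaces, we use only the existence of weak solutions and the analyticity of the Fourier transform of a compactly supported function.

Since the same lemma serves for the forward solution, restricting the inputs to $F$ takes no extra work. With an unknown convection term that is not prescribed near the boundary, this restriction appears to be new. Restricting the inputs is raised as a further problem in [Bu] and [LP], in their respective geometries.

Several ingredients are borrowed. The phase and amplitudes are those of [ChK, CaK, SV], and the exponential factor in the weight is as in [F]. Solutions vanishing on part of the boundary were used in [KSU, ChK], where they come from Carleman estimates. Lemma 3 is a vanishing viscosity limit of the kind studied by Levinson [Le] and Bardos [Ba]. Weights vanishing on the outflow boundary are a known device in that subject; see for instance [BW, Section 4].

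## 2. Weak solutions and Green's identity

Let $\mathcal D$ be the space of Lipschitz functions on $\overline Q$ that vanish near $t=0$ and $t=T$. Set
$$V=L^2(0,T;H^1_0(\Omega)),\qquad V'=L^2(0,T;H^{-1}(\Omega)),\qquad W=\{z\in V:\partial_tz\in V'\}.$$
The pairing $\langle\cdot,\cdot\rangle$ of $V'$ with $V$ is bilinear, and $\|\cdot\|$ is the norm of $L^2(Q)$.

We use the following textbook facts [LM, Chapters 1 and 3].

- $C^\infty([0,T];H_0^1(\Omega))$ is dense in $W$, and $W$ embeds continuously in $C([0,T];L^2(\Omega))$. This justifies our integrations by parts in $t$. It also shows that multiplication by a Lipschitz function preserves $W$.
- For each $S\in V'$ there is a unique $z\in W$ with $L_{A,q}z=S$ and $z(0)=0$, and $z$ depends continuously on $S$.

If $f\in\mathcal D$, then $L_{A,q}f\in V'$. Hence there is a unique $u\in f+W$ with $L_{A,q}u=0$ and $u(0)=0$. We call it the *solution with data $f$*. By time reversal, for $g\in\mathcal D$ there is a unique $v\in g+W$ with
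$$\big(-\partial_t-(\nabla-A)^2+q\big)v=0,\qquad v(T)=0 .$$
We call it the *adjoint solution with data $g$*.

Define
$$\beta_{A,q}(u,v)=\int_Q\big[(\nabla u+Au)\cdot(\nabla v-Av)+quv\big].$$
If $u$ is the solution with data $f$, the action of $\Lambda_{A,q}f$ on $g\in\mathcal D$ is
$$\Lambda_{A,q}(f,g)=-\int_Qu\,\partial_tg+\beta_{A,q}(u,g)+\int_\Sigma(A\cdot\nu)fg. \tag{1}$$
This is the definition in [SV], rewritten by applying the divergence theorem to $ugA$. It depends only on the traces of $f$ and $g$ on $\Sigma$. We write $\beta_j$ and $\Lambda_j$ for the forms associated with $(A_j,q_j)$.

The form (1) is continuous in the $H^1(Q)$ norms of $f$ and $g$. By smooth approximation, the hypothesis of Theorem 1 therefore gives
$$\Lambda_1(f,g)=\Lambda_2(f,g)\quad\text{if } f,g\in\mathcal D,\ \ f=0\text{ near }\overline\Sigma\setminus F,\ \ g=0\text{ near }\overline\Sigma\setminus G. \tag{2}$$

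**Lemma 2.** *Assume the hypotheses of Theorem 1, and let $f,g$ be as in (2). Let $u$ be the solution for $(A_2,q_2)$ with data $f$, and let $v$ be the adjoint solution for $(A_1,q_1)$ with data $g$. Then $\beta_1(u,v)=\beta_2(u,v)$.*

*Proof.* Let $u_1$ be the solution for $(A_1,q_1)$ with data $f$. Then $z=u_1-u\in W$ and $z(0)=0$. Put
$$\ell(y)=-\langle\partial_ty,z\rangle+\beta_1(u_1,y)-\beta_2(u,y).$$
Since $A_1=A_2$ on $\Sigma$, (2) says that $\ell(g)=0$. The function $v-g$ lies in $W$ and vanishes at $t=T$. Testing the equations for $u_1$ and $u$ against it gives $\ell(v-g)=0$. Hence $\ell(v)=0$. Subtract from this the adjoint equation tested against $z$, which reads $-\langle\partial_tv,z\rangle+\beta_1(z,v)=0$. ∎

## 3. The estimate

For a unit vector $\omega$ and $\lambda>0$, let $\varphi=\lambda^2t+\lambda\,\omega\cdot x$. Then
$$e^{-\varphi}L_{A,q}\,e^{\varphi}=L_{A,q}-2\lambda\,\omega\cdot(\nabla+A). \tag{3}$$
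Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. All constants $C$ below are independent of $\lambda$.

**Lemma 3.** *Let $a\in\mathcal D$ satisfy $\omega\cdot(\nabla+A)a=0$ in $Q$, and let $\theta\in C^\infty(\mathbb R^n)$ equal $1$ near $\Gamma(\omega)$. Write the solution with data $e^\varphi\theta a$ as $e^\varphi w$. Then, for all large $\lambda$,*
$$\lambda\|w-a\|^2+\int_Q\delta\,|\nabla w|^2\le C .$$

*Proof.* **The weight.** We first construct $m\in C^2(\overline\Omega)$, independent of $\lambda$, such that
$$m\ge\delta,\qquad \omega\cdot\nabla m-2\|A\|_\infty m\ge1,\qquad m(\theta-1)=0\ \text{ on }\partial\Omega. \tag{4}$$
Let $\rho\in C^2(\overline\Omega)$ be a defining function: $\rho>0$ in $\Omega$, while $\rho=0$ and $\nabla\rho=-|\nabla\rho|\nu\neq0$ on $\partial\Omega$. In particular, $\rho$ is comparable to $\delta$. Choose a smooth $\eta\ge0$ on $\mathbb R^n$ that is positive on $\Gamma(\omega)$ and supported in $\{\theta=1\}$. Put $\mu=\rho+\eta$.

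A zero of $\mu$ lies in $\partial\Omega\setminus\Gamma(\omega)$ and is a minimum of $\eta$. At such a point,
$$\omega\cdot\nabla\mu=-|\nabla\rho|\,\omega\cdot\nu>0.$$
So $\mu$ is bounded below by a positive constant on the compact set $\{x\in\overline\Omega:\omega\cdot\nabla\mu\le0\}$. For large $M$ it follows that
$$\omega\cdot\nabla\mu+(M-2\|A\|_\infty)\mu>0\quad\text{on }\overline\Omega .$$
A large constant multiple $m$ of $e^{M\omega\cdot x}\mu$ then satisfies (4).

**The energy identity.** Put $r=w-a$ and $k=(\theta-1)a$. Then $r\in k+W$ and $r(0)=0$. With $c=q-\nabla\cdot A-|A|^2\in L^\infty(Q)$, formula (3) gives
$$\partial_tr-\Delta r-2\lambda\,\omega\cdot(\nabla+A)r=2A\cdot\nabla r-cr-L_{A,q}a\quad\text{in }V'.$$
By (4), $mk=0$ on $\Sigma$, so $m\bar r\in V$. Test the equation against $m\bar r$ and take real parts. The three terms on the left give
$$
\begin{aligned}
\operatorname{Re}\langle\partial_tr,m\bar r\rangle&=\tfrac12\int_\Omega m|r(T)|^2\ \ge\ 0,\\
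\operatorname{Re}\int_Q\nabla r\cdot\nabla(m\bar r)&=\int_Qm|\nabla r|^2-\tfrac12\int_Q(\Delta m)|r|^2+\tfrac12\int_\Sigma(\partial_\nu m)|k|^2,\\
-2\lambda\operatorname{Re}\int_Qm\bar r\;\omega\cdot(\nabla+A)r&=\lambda\int_Q(\omega\cdot\nabla m-2m\,\omega\cdot A)|r|^2\ \ge\ \lambda\|r\|^2 .
\end{aligned}
$$
In the last two lines we used $2\operatorname{Re}(\bar r\nabla r)=\nabla|r|^2$ and the divergence theorem. The third line has no boundary term because $mk=0$ on $\Sigma$. The boundary term in the second line does not depend on $\lambda$.

Let $X=\|\sqrt m\,\nabla r\|$ and $Y=\|r\|$. The right side of the tested equation is at most $C(XY+Y^2+X+Y)$, because $L_{A,q}a$ is a fixed element of $V'$ and $\|m\bar r\|_V\le C(X+Y)$. Therefore
$$X^2+\lambda Y^2\le C(1+X+Y+XY+Y^2)\le\tfrac12X^2+C'(1+Y^2).$$
For $\lambda\ge2C'$ we get $X^2+\lambda Y^2\le2C'$. Since $m\ge\delta$ and $\nabla a$ is bounded, the lemma follows. ∎

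## 4. Proof of Theorem 1

Choose $\theta_\pm\in C^\infty(\mathbb R^n)$ equal to $1$ near $\Gamma(\pm\omega_0)$, with $\theta_+=0$ near $\partial\Omega\setminus F'$ and $\theta_-=0$ near $\partial\Omega\setminus G'$. By compactness, $\omega_0$ has an open neighbourhood $U$ in the unit sphere such that $\theta_\pm=1$ near $\Gamma(\pm\omega)$ for every $\omega\in U$.

The field $B=A_1-A_2$ vanishes on $\Sigma$, so its extension by zero to $[0,T]\times\mathbb R^n$ is Lipschitz. Extend $A_2$ to a compactly supported Lipschitz field on $[0,T]\times\mathbb R^n$, and extend $A_1$ as $A_2+B$. For any compactly supported Lipschitz field $A$, the function
$$J_\omega A(t,x)=\int_{-\infty}^0\omega\cdot A(t,x+s\omega)\,ds$$
is bounded and Lipschitz, and $\omega\cdot\nabla J_\omega A=\omega\cdot A$. Put $\Phi_\omega=J_\omega B$. We show that $\Phi=\Phi_{\omega_0}$ has the required properties.

### Step 1. Two orthogonality relations

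Let $\omega\in U$, and let $h\in\mathcal D$ satisfy $\omega\cdot\nabla h=0$ in $Q$. Choose $\chi\in C_c^\infty(0,T)$ with $\chi h=h$, and set
$$a=h\,e^{-J_\omega A_2},\qquad b=\chi\,e^{J_\omega A_1}.$$
Then $\omega\cdot(\nabla+A_2)a=0$, $\omega\cdot(\nabla-A_1)b=0$ and $ab=he^{\Phi_\omega}$.

Let $u=e^\varphi w_+$ be the solution for $(A_2,q_2)$ with data $e^\varphi\theta_+a$. Let $v=e^{-\varphi}w_-$ be the adjoint solution for $(A_1,q_1)$ with data $e^{-\varphi}\theta_-b$. Lemma 3 applies to $u$. It also applies to $e^{\lambda^2T}v(T-t,x)$, with direction $-\omega$ and coefficients $-A_1(T-t,x)$ and $q_1(T-t,x)$. Since $|B|^2\le C\delta$ in $Q$, we obtain, as $\lambda\to\infty$,
$$w_+\to a\ \text{ and }\ w_-\to b\ \text{ in }L^2(Q),\qquad \|B\cdot\nabla w_\pm\|\le C .$$

With $p=q_1-q_2-|A_1|^2+|A_2|^2$, the identity $\beta_1(u,v)=\beta_2(u,v)$ of Lemma 2 reads
$$2\lambda\int_Q(\omega\cdot B)\,w_+w_-=\int_Q\big[B\cdot(w_+\nabla w_--w_-\nabla w_+)+p\,w_+w_-\big].$$
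The right side is bounded. Dividing by $\lambda$ and letting $\lambda\to\infty$ gives
$$\int_Q(\omega\cdot B)\,e^{\Phi_\omega}h=0. \tag{5}$$
If $B=0$, we can instead pass to the limit without dividing:
$$\int_Q(q_1-q_2)\,h=0\qquad\text{if }A_1=A_2. \tag{6}$$

### Step 2. $\Phi_\omega$ vanishes outside $\Omega$

Let $\omega\in U$ and $\gamma\in C_c^\infty\big((0,T)\times(\mathbb R^n\setminus\overline\Omega)\big)$. Put
$$h(t,x)=\int_0^\infty\gamma(t,x+s\omega)\,ds.$$
Then $\omega\cdot\nabla h=-\gamma$, which vanishes in $Q$, so (5) applies to $h$.

The product $(e^{\Phi_\omega}-1)h$ has compact support. Indeed, where it is nonzero, $x$ lies on a segment joining $\Omega$ to the support of $\gamma(t,\cdot)$. Hence, integrating over $(0,T)\times\mathbb R^n$,
$$0=\int\omega\cdot\nabla\big[(e^{\Phi_\omega}-1)h\big]=\int_Q(\omega\cdot B)e^{\Phi_\omega}h-\int(e^{\Phi_\omega}-1)\gamma .$$
The first term on the right is zero by (5). Since $\gamma$ is arbitrary and $\Phi_\omega$ is real and continuous, $\Phi_\omega(t,x)=0$ for all $x\notin\Omega$. This includes any bounded components of the complement of $\Omega$.

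### Step 3. The convection term

Let
$$\Xi=\{\xi\in\mathbb R^n\setminus\{0\}:\ \xi\cdot\omega=0\text{ for some }\omega\in U\}.$$
This set is nonempty because $n\ge2$. It is open: if $\xi\perp\omega\in U$ and $\xi'$ is close to $\xi$, the normalized projection of $\omega$ onto $(\xi')^\perp$ still lies in $U$.

Fix $t$. By Step 2, $\Phi_\omega(t,\cdot)$ has compact support. Taking the Fourier transform in $x$ of $\omega\cdot B=\omega\cdot\nabla\Phi_\omega$ gives
$$\omega\cdot\widehat B(\xi)=i(\omega\cdot\xi)\,\widehat{\Phi_\omega}(\xi),\qquad\omega\in U,\ \xi\in\mathbb R^n. \tag{7}$$
For $\xi\in\Xi$, the set $U\cap\xi^\perp$ is a nonempty open subset of the unit sphere of $\xi^\perp$, so it spans $\xi^\perp$. By (7), $\widehat B(\xi)$ annihilates this set, and is therefore a multiple of $\xi$. Taking $\omega=\omega_0$ in (7) identifies the multiple:
$$\widehat B(\xi)=i\xi\,\widehat\Phi(\xi)\qquad\text{for }\xi\in\Xi\setminus\omega_0^\perp .$$
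Both sides are real analytic and agree on a nonempty open set, so they agree everywhere. Thus $B=\nabla\Phi$ on $\mathbb R^n$. As $B$ is Lipschitz and $\Phi$ vanishes outside $\Omega$, we have $\Phi(t,\cdot)\in W_0^{2,\infty}(\Omega)$.

### Step 4. The potential

Put $\tilde q=q_2+\partial_t\Phi\in L^\infty(Q)$. Let $f,g\in\mathcal D$, and let $u$ be the solution for $(A_2,q_2)$ with data $f$. Since $A_1=A_2+\nabla\Phi$, the product rule gives
$$-\int_Qe^{-\Phi}u\;\partial_t(e^\Phi g)+\beta_{A_1,\tilde q}(e^{-\Phi}u,e^\Phi g)=-\int_Qu\,\partial_tg+\beta_2(u,g).$$
Recall that $\Phi=0$ and $A_1=A_2$ on $\Sigma$. Taking $g$ with compact support in $Q$ shows that $e^{-\Phi}u$ is the solution for $(A_1,\tilde q)$ with data $f$. Taking general $g$ then shows, by (1), that $\Lambda_{A_1,\tilde q}(f,g)=\Lambda_2(f,g)$.

So the pairs $(A_1,q_1)$ and $(A_1,\tilde q)$ satisfy the hypotheses of the theorem, and (6) applies to them. Choose $h=\psi(t)e^{-ix\cdot\xi}$ with $\psi\in C_c^\infty(0,T)$ and $\xi\in\Xi$. We get
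$$\int_Q(q_1-\tilde q)\,\psi(t)\,e^{-ix\cdot\xi}\,dx\,dt=0 .$$
The left side is analytic in $\xi$, so it vanishes for all $\xi\in\mathbb R^n$. Since $\psi$ is arbitrary, $q_1=\tilde q=q_2+\partial_t\Phi$.

Finally, in case (a), the function $\Phi=J_{\omega_0}B$ is independent of $t$, so $q_1=q_2$. In case (b), $\Phi(t,\cdot)$ is harmonic in $\Omega$ and zero on $\partial\Omega$, so $\Phi=0$. ∎

## References

[Ba] C. Bardos, *Problèmes aux limites pour les équations aux dérivées partielles du premier ordre à coefficients réels; théorèmes d'approximation; application à l'équation de transport*, Ann. Sci. École Norm. Sup. (4) 3 (1970), 185–233.

[BW] L. Bouck and N. J. Walkington, *Asymptotic robustness of HDG schemes for the convection-diffusion equation*, arXiv:2611.14329.

[Bu] L. Buisson, *Recovery of coefficients for a convection-diffusion equation from partial data*, arXiv:2607.13778.

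[CaK] P. Caro and Y. Kian, *Determination of convection terms and quasi-linearities appearing in diffusion equations*, arXiv:1812.08495.

[ChK] M. Choulli and Y. Kian, *Logarithmic stability in determining the time-dependent zero order coefficient in a parabolic equation from a partial Dirichlet-to-Neumann map. Application to the determination of a nonlinear term*, arXiv:1605.08672.

[F] A. Feizmohammadi, *An inverse boundary value problem for isotropic nonautonomous heat flows*, arXiv:2203.13742.

[KSU] C. E. Kenig, J. Sjöstrand and G. Uhlmann, *The Calderón problem with partial data*, Ann. of Math. 165 (2007), 567–591.

[Le] N. Levinson, *The first boundary value problem for $\varepsilon\Delta u+A(x,y)u_x+B(x,y)u_y+C(x,y)u=D(x,y)$ for small $\varepsilon$*, Ann. of Math. 51 (1950), 428–445.

[LM] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.

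[LP] B. Liu and A. Purohit, *Recovery of time-dependent coefficients for the convection-diffusion equation on conformally transversally anisotropic manifolds from partial data*, arXiv:2608.04970.

[MPV] R. K. Mishra, A. Purohit and M. Vashisth, *Inverse problem for a time-dependent convection-diffusion equation in admissible geometries*, arXiv:2209.08780.

[P] A. Purohit, *Determining time-dependent convection and density terms in convection-diffusion equation using partial data*, arXiv:2401.07068.

[SV] S. K. Sahoo and M. Vashisth, *A partial data inverse problem for the convection-diffusion equation*, arXiv:1901.08026.

[SeV] S. Senapati and M. Vashisth, *Stability estimate for a partial data inverse problem for the convection-diffusion equation*, arXiv:2104.12236.
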